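\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setup}[thm]{Setup}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkd}{\mathfrak d}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
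\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\fku}{\mathfrak u}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rmv}{\mathrm v}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\ol}{\overline}

\title[Endomorphism algebras and blow-ups of GGL rings]{Endomorphism algebras and blow-ups of generalized Gorenstein local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto and Kumashiro compared the generalized Gorenstein (GGL) property of a one-dimensional Cohen-Macaulay local ring $(R,\fkm)$ with that of $B=\fkm:\fkm$, assuming that $R$ has minimal multiplicity. We remove this assumption. In particular, if $R$ is GGL and its canonical trace ideal has colength at least three, then $B$ is GGL if and only if $R$ has minimal multiplicity, and the bound three is optimal. We also decide when $I:I$ is GGL, for every proper ideal $I$ strictly containing the canonical trace. In arbitrary dimension, we show that a non-Gorenstein ring of minimal multiplicity is GGL with respect to $\fka$ if and only if $\fka$ is an Ulrich ideal with generically Gorenstein associated graded ring, and that $R/\fka$ is then a complete intersection.
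\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper studies how the generalized Gorenstein property changes when a Cohen-Macaulay local ring is replaced by the endomorphism algebra of an ideal, or by a blow-up.

Almost Gorenstein local rings (AGL rings) go back to V.~Barucci and R.~Fr\"oberg \cite{BF}. Their theory was extended to one-dimensional Cohen-Macaulay rings in \cite{GMP} and to all dimensions in \cite{GTT}. S.~Goto and S.~Kumashiro then enlarged the class as follows. In this section $(R,\fkm,k)$ is a Cohen-Macaulay local ring of dimension $d>0$ with canonical module $\rmK_R$, and, as in the introduction of \cite{GK}, the field $k$ is infinite.

\begin{defn}[{\cite[Definition 3.3]{GK}}]\label{def}
Let $\fka$ be an $\fkm$-primary ideal. The ring $R$ is a {\it generalized Gorenstein local ring} (GGL ring) {\it with respect to $\fka$} if $\rmK_R/\fka\rmK_R$ is $R/\fka$-free and there is an exact sequence
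\[
0\to R\xrightarrow{\varphi}\rmK_R\to C\to 0
\]
in which $C$ is a nonzero Cohen-Macaulay module, $C/\fka C$ is $R/\fka$-free, and $\rme^0_\fka(C)=\ell_R(C/\fka C)$. It is a {\it GGL ring} if this holds for some $\fka$.
\end{defn}

Gorenstein rings are both AGL and GGL, and a non-Gorenstein ring is AGL when it is GGL with respect to $\fkm$. If $d=1$ and $R$ is not Gorenstein, the only possible $\fka$ is the trace ideal $\tr_R(\rmK_R)$. We write $\res(R)=\ell_R(R/\tr_R(\rmK_R))$, and we denote the embedding dimension, the multiplicity, and the type by $\rmv(R)$, $\rme(R)$, and $\rmr(R)$. Our starting point is the following result.

\begin{thm}[{\cite[Theorem 1.5]{GK}}]\label{GKthm}
Let $d=1$, set $B=\fkm:\fkm$, and suppose that $\fkm^2=\alpha\fkm$ for some $\alpha\in\fkm$. Then $R$ is a GGL ring but not an AGL ring if and only if $B$ is a non-Gorenstein GGL ring with $\rmv(B)=\rme(B)=\rme(R)$. In this case $B$ has residue field $k$, $\res(B)=\res(R)-1$, and there are elements $x_2,\dots,x_v$, where $v=\rmv(R)$, with $\fkm=(\alpha,x_2,\dots,x_v)$ and $\tr_R(\rmK_R)=(\alpha^{\res(R)},x_2,\dots,x_v)$.
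\end{thm}

The hypothesis $\fkm^2=\alpha\fkm$ says that $R$ has minimal multiplicity. It is shared by the neighbouring results. The ring $B$ is Gorenstein exactly when $R$ is an AGL ring of minimal multiplicity \cite[Theorem 5.1]{GMP}. For rings of minimal multiplicity, the almost Gorenstein property of $B$ is characterized in \cite[Section 5]{CGKM} and by M.~D'Anna and F.~Strazzanti \cite{DS}, the iterated blow-ups of a GGL ring are described in \cite{CCGT}, and N.~Endo \cite{E} proves an analogue of Theorem \ref{GKthm} for Goto rings. Our first result makes no assumption on the multiplicity. The $2$-AGL rings of \cite{CGKM} are recalled in Section \ref{sec2}.

\begin{thm}[Theorem \ref{max}]\label{intro1}
Let $d=1$ and $B=\fkm:\fkm$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ and $B$ are GGL rings, and $R$ is not an AGL ring.
\item $B$ is a non-Gorenstein GGL ring with $\rmv(B)=\rme(B)=\rme(R)$, and either $B$ is not an AGL ring or $R$ is a $2$-AGL ring.
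\item $R$ is a GGL ring but not an AGL ring, and either $R$ has minimal multiplicity, or $\res(R)=2$ and $B$ has minimal multiplicity.
\end{enumerate}
When they hold, $B$ has residue field $k$, $\res(B)=\res(R)-1$, and $\rmv(R/\tr_R(\rmK_R))=1$.
\end{thm}

Thus the hypothesis of Theorem \ref{GKthm} becomes a conclusion. For a GGL ring with $\res(R)\ge3$, the ring $B$ is GGL {\it only if} $R$ has minimal multiplicity. If $B$ is GGL but not AGL and $\rmv(B)=\rme(B)=\rme(R)$, then $R$ is automatically a GGL ring of minimal multiplicity. Example \ref{ex1} shows that none of the clauses in (2) and (3) concerning AGL rings or $\res(R)=2$ can be omitted.

We derive Theorem \ref{intro1} from results in which $\fkm$ is replaced by an arbitrary ideal lying strictly between $\tr_R(\rmK_R)$ and $R$. An ideal $I$ is {\it stable} if $I^2=\alpha I$ for some $\alpha\in I$. In the next statement $K$ is a fractional canonical ideal with $R\subseteq K\subseteq\ol R$, and $S=R[K]$.

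\begin{thm}[Proposition \ref{trace}, Theorem \ref{up}, and Corollary \ref{stable}]\label{intro2}
Let $R$ be a one-dimensional GGL ring and $\fkc=\tr_R(\rmK_R)$. Let $\fkc\subsetneq I\subsetneq R$ be an ideal, and set $B=I:I$ and $J=\fkc:_RI$. Then $B$ is a local ring, and the following hold.
\begin{enumerate}[\rm(1)]
\item $\res(B)=\res(R)-\ell_R(R/I)+\ell_R\bigl((I^2S:I)/IS\bigr)$.
\item $B$ is a GGL ring if and only if there is $\beta\in IK$ such that $I^2S=\beta IS$ and $IS/\beta S$ is $R/J$-free.
\item If $I^2\not\subseteq\fkc$, for instance if $2\ell_R(R/I)<\res(R)$, then $B$ is a GGL ring if and only if $I$ is stable.
\end{enumerate}
\end{thm}

The numerical bound in (3) is sharp for every value of $\ell_R(R/I)$. The passage from $I:I$ back to $R$ is treated in Theorem \ref{down} and Corollary \ref{both}. Theorem \ref{intro2} holds over any residue field, as do these two results.

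For $d\ge2$ we have $\fkm:\fkm=R$, and the natural substitute for $B$ is the blow-up of $\fkm$. With this substitute Theorem \ref{GKthm} is false (Example \ref{ex4}). If one blows up the defining ideal instead, one obtains a characterization in every dimension. For $d=1$ it gives the description of $\tr_R(\rmK_R)$ in Theorem \ref{GKthm}.

\begin{thm}[Theorem \ref{high}]\label{intro3}
Suppose that $R$ has minimal multiplicity and $r=\rmr(R)\ge2$. For an $\fkm$-primary ideal $\fka$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is a GGL ring with respect to $\fka$.
\item $\fka$ is an Ulrich ideal and $\gr_\fka(R)$ is generically Gorenstein.
\end{enumerate}
When they hold, $R/\fka$ is a complete intersection of embedding dimension at most $d$. Moreover, for each minimal reduction $Q$ of $\fkm$ there are $x_1,\dots,x_r\in\fkm$ and $g_1,\dots,g_d\in Q$ such that
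\[
\fkm=Q+(x_1,\dots,x_r),\qquad \fka=(g_1,\dots,g_d,x_1,\dots,x_r),\qquad \fka^2=(g_1,\dots,g_d)\fka.
\]
\end{thm}

The case $\fka=\fkm$ of the equivalence belongs to the theory in \cite[Sections 9--11]{GTT}, and the case $d=1$ follows from \cite[Section 4]{GK}. For other results on Ulrich ideals of one-dimensional GGL rings see \cite{GIK}, and for a characterization of GGL rings by canonical ideals see \cite{GIKT}.

Section \ref{sec2} collects the results that we quote. Section \ref{sec3} deals with the rings $I:I$, and Section \ref{sec4} specializes to $I=\fkm$. Theorem \ref{intro3} is proved in Section \ref{sec5}.

\begin{conv}
All rings are commutative and Noetherian. We denote by $\rmQ(R)$ the total ring of fractions of $R$ and by $\ol R$ the integral closure of $R$ in $\rmQ(R)$. A {\it fractional ideal} is a finitely generated submodule of $\rmQ(R)$ containing a non-zerodivisor. The colon $X:Y$ is taken in $\rmQ(R)$, and $X:_RY=(X:Y)\cap R$. We write $\ell$ for the length over $R$ and $\mu$ for the minimal number of generators. A GGL ring is always local, and the zero module counts as free.
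\end{conv}

\section{Preliminaries}\label{sec2}

\subsection{GGL rings of dimension one}
Let $(R,\fkm,k)$ be a one-dimensional Cohen-Macaulay local ring with a canonical module. A fractional ideal $K\cong\rmK_R$ exists if and only if $\rmQ(R)$ is Gorenstein. We shall use the following rules of canonical duality without comment (see \cite{HK} and \cite[Section 3.3]{BH}). For fractional ideals $Y\subseteq X$,
\[
K:K=R,\qquad K:(K:X)=X,\qquad \ell(X/Y)=\ell\bigl((K:Y)/(K:X)\bigr).
\]
If $B$ is a module-finite birational extension of $R$, then $K:B$ is a canonical module of $B$. The trace of a fractional ideal $X$ is $X(R:X)$. An $\fkm$-primary ideal $I$ is a {\it trace ideal} if and only if $I:I=R:I$. It is stable if and only if it is a principal ideal of $I:I$.

We call $K$ {\it normalized} if $R\subseteq K\subseteq\ol R$. In that case $1\notin\fkm K$, so $K/R$ is generated by $\rmr(R)-1$ elements. The ring $R$ is {\it $2$-AGL} if it has a normalized $K$ with $K^2=K^3$ and $\ell(K^2/K)=2$ (see \cite[Theorem 1.4]{CGKM}).

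\begin{fact}[{\cite[Proposition 4.1, Lemmas 4.6 and 4.9, Theorem 4.11]{GK}}]\label{basic}
Suppose that $r=\rmr(R)\ge2$. If $R$ is GGL, it has a normalized fractional canonical ideal. Let $K$ be any such ideal, and set $S=R[K]$ and $\fkc=R:S$. Then $\fkc=K:S$ and $S=R:\fkc=\fkc:\fkc$, and
\[
R\text{ is GGL}\iff K/R\text{ is $R/\fkc$-free}\iff S/R\text{ is $R/\fkc$-free}.
\]
If $R$ is GGL, then $\fkc=\tr_R(\rmK_R)$ is its only defining ideal, $S=K^2$, the ring $R/\fkc$ is Gorenstein, and $S/R\cong(R/\fkc)^{\oplus r}$.
\end{fact}

Note that $\ell(S/K)=\ell(R/\fkc)$ by duality. We record one consequence of Fact \ref{basic}.

\begin{lem}\label{fibre}
Let $R$ be a non-Gorenstein GGL ring. Then $S/\fkc$ is $R/\fkc$-free of rank $r+1$, with $1$ as a member of a basis, and $S/\fkm S$ is a Gorenstein ring of length $r+1$.
\end{lem}

\begin{proof}
The sequence $0\to R/\fkc\to S/\fkc\to S/R\to0$ splits, which gives the first assertion. Since $\fkc=K:S$ is a canonical ideal of $S$, the ring $S/\fkc$ is Gorenstein. So is the fibre $S/\fkm S$ of the flat map $R/\fkc\to S/\fkc$.
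\end{proof}

\subsection{Minimal multiplicity and Ulrich ideals}
Now let $R$ be a Cohen-Macaulay local ring of dimension $d>0$. It has {\it minimal multiplicity} if $\rmv(R)=\rme(R)+d-1$. When $k$ is infinite, this means that $\fkm^2=Q\fkm$ for one, equivalently every, minimal reduction $Q$ of $\fkm$. When $d=1$, it means that $\fkm$ is stable \cite{L}. If $\rme(R)>1$, it is equivalent to $\rmr(R)=\rme(R)-1$ (see \cite{S} and \cite[Fact 4.18]{GK}).

An $\fkm$-primary ideal $\fka$ is an {\it Ulrich ideal} if $\fka/\fka^2$ is $R/\fka$-free and $\fka^2=\fkq\fka$ for a parameter ideal $\fkq\subsetneq\fka$.

\begin{fact}[{\cite[Lemma 2.3]{GOTWY}, \cite{VV}}]\label{ulrich}
Let $\fka$ and $\fkq=(f_1,\dots,f_d)$ be as above. Then $\fka/\fkq$ is $R/\fka$-free, and hence $\fkq:_R\fka=\fka$. The initial forms $f_1^*,\dots,f_d^*$ are a regular sequence on $\gr_\fka(R)$. For $\ol{\fka}=\fka/(f_2,\dots,f_d)$, the ideal $\ol\fka$ is Ulrich and its associated graded ring is $\gr_\fka(R)/(f_2^*,\dots,f_d^*)$.
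\end{fact}

\begin{fact}[{\cite[Lemmas 2.4 and 3.2, Proposition 3.6, Theorem 3.9]{GK}}]\label{reduce}
Suppose that $k$ is infinite and that $R$ has a canonical module and is not Gorenstein.
\begin{enumerate}[\rm(1)]
\item In a sequence as in Definition \ref{def}, we have $\varphi(1)\notin\fkm\rmK_R$ and $\dim C=d-1$, and $\fka C=(f_2,\dots,f_d)C$ for some $f_2,\dots,f_d\in\fka$.
\item If $f\in\fka$ is a non-zerodivisor and $R/(f)$ is GGL with respect to $\fka/(f)$, then $R$ is GGL with respect to $\fka$.
\end{enumerate}
\end{fact}

\section{Endomorphism algebras of ideals}\label{sec3}

In this section $(R,\fkm,k)$ is a one-dimensional Cohen-Macaulay local ring with a canonical module. The field $k$ is arbitrary.

\subsection{Closed ideals of GGL rings}
Following \cite{BV}, an ideal $I$ of a ring $B$ that contains a non-zerodivisor is {\it closed} if $I:I=B$. Every $\fkm$-primary ideal of $R$ is a closed ideal of its endomorphism algebra. The next proposition therefore restricts the ideals whose endomorphism algebra is GGL.

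\begin{prop}\label{closed}
Let $(B,\fkn)$ be a one-dimensional non-Gorenstein GGL ring. Let $L$ be a normalized fractional canonical ideal of $B$, and set $T=B[L]$ and $\fkd=\tr_B(\rmK_B)$. Let $I$ be a closed ideal of $B$. Then $IT$ is a principal ideal of $T$, and either $I$ is a principal ideal of $B$ or $I\subseteq\fkd$.
\end{prop}

\begin{proof}
We have $L:I(L:I)=(L:(L:I)):I=I:I=B$, so $I(L:I)=L$. As $LT=T$, the ideal $IT$ of the semi-local ring $T$ is invertible. Write $IT=\beta T$.

Assume that $I\not\subseteq\fkd$. Put $D=B/\fkd$ and $E=T/\fkd$. By Lemma \ref{fibre}, $E$ is $D$-free. Hence $(ID/\fkn ID)\otimes_DE\cong IE/\fkn IE$, and the right-hand side is a cyclic $E$-module. It follows that $ID=\alpha D$ for some $\alpha\in I\setminus\fkd$. Write $\alpha=u\beta$ with $u\in T$, so that $\beta E=u\beta E$. If $u$ belonged to a maximal ideal $M$ of $T$, Nakayama's lemma would give $\alpha E_M=\beta E_M=0$. This is impossible, because the flat local map $D\to E_M$ is injective. Therefore $IT=\alpha T$.

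Set $V=\alpha^{-1}I$. Then $B\subseteq V\subseteq T$ and $V:V=B$. Since $I\subseteq\alpha B+\fkd$, each element of $V$ has the form $b+w$ with $b\in B$, $w\in T$, and $\alpha w\in\fkd$. The coordinates of $w$ in the free $D$-module $E$ are killed by $\alpha\ne0$, so they are non-units. Thus $V\subseteq B+\fkn T$.

Suppose that $V\ne B$. Since $T/B$ is $D$-free, a nonzero socle element of $V/B$ is represented by some $z\in(\fkd:_B\fkn)T$. Here $z\in V\setminus B$, and
\[
zV\subseteq zB+z\fkn T\subseteq V+\fkd=V.
\]
This contradicts $V:V=B$. Hence $I=\alpha B$.
\end{proof}

\subsection{Passing from $R$ to $I:I$}

\begin{setup}\label{setup}
Let $R$ be a non-Gorenstein GGL ring, with $r$, $K$, $S$, and $\fkc$ as in Fact \ref{basic}. Let $I$ be an ideal with $\fkc\subsetneq I\subsetneq R$. Set $B=I:I$ and $J=\fkc:_RI$.
\end{setup}

Since $R/\fkc$ is an Artinian Gorenstein ring, we have $\fkc\subsetneq J\subseteq\fkm$ and
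\begin{equation}\label{length}
\ell(R/J)=\ell(I/\fkc)=\res(R)-\ell(R/I).
\end{equation}

\begin{lem}\label{structure}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item $B=R:I=R+JS$, \ $B:S=\fkc:I=JS$, and $JS\cap R=J$.
\item $B$ is local with maximal ideal $\fkn=\fkm+JS$ and residue field $k$, and $\fkn S=\fkm S$.
\item $B/JS\cong R/J$. Over this ring, $S/B$ and $S/JS$ are free of ranks $r$ and $r+1$.
\item $IK=K:B$ is a canonical module of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $R:I$ and $\fkc:I$ lie in $R:\fkc=S$. Computing the annihilator of $I$ in the free $R/\fkc$-modules $S/R$ and $S/\fkc$, we get $R:I=R+JS$ and $\fkc:I=JS$. Lemma \ref{fibre} also gives $JS\cap R=J$. As $I(R+JS)\subseteq I+\fkc=I$, we have $B=R:I$, and then $B:S=(R:S):I=JS$. This proves (1), and (3) follows by tensoring $S/R$ and $S/\fkc$ with $R/J$. The ideal $JS\subseteq\fkm S$ lies in the Jacobson radical of $S$, hence in that of $B$, so (2) follows from (3). Finally $B=R:I=K:IK$, which is (4).
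\end{proof}

In particular the rings $B$ of Setup \ref{setup} are exactly the rings strictly between $R$ and $S$ that are reflexive $R$-modules. Indeed, such a ring $B$ equals $R:I$ for $I=R:B$. We can compute the canonical trace of each of them.

\begin{prop}\label{trace}
We have $\tr_B(\rmK_B)=\fkc:(I^2S:I)\subseteq JS$. Consequently $B$ is not Gorenstein, and
\[
\res(B)=\res(R)-\ell(R/I)+\ell\bigl((I^2S:I)/IS\bigr).
\]
\end{prop}

\begin{proof}
Since $K^2=S$, we have $B:IK=R:I^2K=K:I^2S=\fkc:I^2S$. This is an $S$-module, so $\tr_B(\rmK_B)=IK(B:IK)=I(\fkc:I^2S)$. For a fractional ideal $X$ of $S$ we have $\fkc:X=K:X$. Hence
\[
\fkc:\tr_B(\rmK_B)=\bigl(\fkc:(\fkc:I^2S)\bigr):I=I^2S:I,
\]
and dualizing again gives the formula for the trace. Because $IS\subseteq I^2S:I$ and $JS=\fkc:IS$, the trace lies in $JS$ with colength $\ell((I^2S:I)/IS)$. Now use $B/JS\cong R/J$ and \eqref{length}.
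\end{proof}

\begin{thm}\label{up}
In Setup \ref{setup}, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $B$ is a GGL ring.
\item There is $\beta\in IK$ such that $I^2S=\beta IS$ and $IS/\beta S$ is a free $R/J$-module.
\end{enumerate}
When they hold, we have the following.
\begin{enumerate}[\rm(i)]
\item $\tr_B(\rmK_B)=JS$, and $\res(B)=\res(R)-\ell(R/I)$.
\item $I/\fkc$ is a cyclic $R$-module.
\item $L=\beta^{-1}IK$ is a normalized fractional canonical ideal of $B$, and $T=B[L]=\beta^{-1}IS$.
\item $\rmr(B)=r+\rank_{R/J}(IS/\beta S)$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1): The element $\beta$ is a non-zerodivisor, and $T=\beta^{-1}IS$ satisfies $1\in T$ and $T^2=T$. So $T$ is a module-finite birational extension of $S$. The $B$-module $L=\beta^{-1}IK$ contains $1$, and $L^2=\beta^{-2}I^2S=T$. With Lemma \ref{structure}(4), this proves (iii). Since $IT=IS$ and $KT=T$,
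\[
B:T=R:IT=K:IS=JS.
\]
Thus $0\to S/B\to T/B\to T/S\to0$ is an exact sequence of modules over $B/JS\cong R/J$. Its first term is free of rank $r$, and its last term is isomorphic to $IS/\beta S$, which is free. By Fact \ref{basic}, $B$ is a GGL ring, and (i) and (iv) hold. Moreover $R/J\cong B/\tr_B(\rmK_B)$ is Gorenstein, so its canonical module $\Hom_R(R/J,R/\fkc)\cong I/\fkc$ is cyclic.

(1) $\Rightarrow$ (2): By Proposition \ref{trace}, $B$ is not Gorenstein. Choose a normalized fractional canonical ideal $L$ of $B$. Since $L\cong IK$ and $1\in L$, we have $L=\beta^{-1}IK$ for some $\beta\in IK$. Put $T=B[L]=L^2=\beta^{-2}I^2S$. This ring contains $S$, and $LT=T$ gives $IT=\beta T$. Put $\fkd=B:T\subseteq B:S=JS$. By Fact \ref{basic}, $D=B/\fkd$ is Gorenstein and $T/B$ is $D$-free.

\begin{claim*}
$\fkd=JS$.
\end{claim*}

Assume the contrary, and set $N=\fkd:_BJS$. Then $\fkd\subsetneq N\subseteq\fkn$, so $N^2D\subsetneq ND$ by Nakayama's lemma. As $D$ is an Artinian Gorenstein ring,
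\[
\fkd:_BN^2\supsetneq\fkd:_BN=JS.
\]
Choose $z\in B\setminus JS$ with $zN^2\subseteq\fkd$.

The submodule $S/B$ of the free $D$-module $T/B$ is killed by $JS$. Hence $S\subseteq B+NT$, that is, $S=B+W$ for the ideal $W=S\cap NT$ of $S$. For $w\in W^2$ we have $zw\in zN^2T\subseteq\fkd\subseteq JS$. The module $S/JS$ is free over $B/JS$, and $z$ is nonzero in this ring. So all coordinates of $w$ are non-units, and $w\in\fkn S=\fkm S$. Therefore
\[
S/\fkm S=k+\ol W\quad\text{with}\quad\ol W^{\,2}=0,
\]
where $\ol W$ is the image of $W$. By Lemma \ref{fibre} this ring has length $r+1$, so it is local and its socle $\ol W$ has length $r\ge2$. This contradicts the Gorenstein property in Lemma \ref{fibre}, and the claim is proved.

Now $\fkd=R:IT=K:IT$ and $JS=K:IS$. The claim thus gives $IS=IT=\beta T$, and so $I^2S=\beta IT=\beta IS$. Since $D\cong R/J$ is self-injective, the free submodule $S/B$ is a direct summand of $T/B$. Hence $IS/\beta S\cong T/S$ is free.
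\end{proof}

\begin{cor}\label{stable}
In Setup \ref{setup}, the following assertions hold.
\begin{enumerate}[\rm(1)]
\item If $I$ is stable, then $B$ is a GGL ring and $\rmr(B)=r$.
\item If $B$ is a GGL ring and $I^2\not\subseteq\fkc$, then $I$ is stable.
\item If $2\ell(R/I)<\res(R)$, then $I^2\not\subseteq\fkc$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): If $I=\alpha B$, then $IS=\alpha S$. Apply Theorem \ref{up} with $\beta=\alpha$.

(2): We have $I\not\subseteq J=JS\cap R$, so $I\not\subseteq\tr_B(\rmK_B)$. Apply Proposition \ref{closed}.

(3): If $I^2\subseteq\fkc$, then $I\subseteq J$, and \eqref{length} gives $\res(R)\le2\ell(R/I)$.
\end{proof}

\subsection{Passing from $I:I$ to $R$}
We no longer assume that $R$ is GGL. For $I=\fkm$, the next theorem is the equivalence in Theorem \ref{GKthm}, and its proof extends the length count of \cite[Theorem 4.20]{GK}.

\begin{thm}\label{down}
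Let $I$ be a stable $\fkm$-primary trace ideal and $B=I:I$. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is a GGL ring and $\tr_R(\rmK_R)\subsetneq I$.
\item $B$ is a non-Gorenstein GGL ring with residue field $k$, \ $\rmr(B)=\rmr(R)$, and $\rmK_R/I\rmK_R$ is $R/I$-free.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): We are in Setup \ref{setup}, and $\rmK_R/\fkc\rmK_R$ is $R/\fkc$-free. Apply Lemma \ref{structure}, Proposition \ref{trace}, and Corollary \ref{stable}(1).

(2) $\Rightarrow$ (1): Write $I=\alpha B$ and $r=\rmr(R)\ge2$. Let $\fkn$ be the maximal ideal of $B$, and put $\fkd=\tr_B(\rmK_B)$ and $T=\fkd:\fkd$. By Fact \ref{basic}, $\rmQ(R)=\rmQ(B)$ is Gorenstein, so $R$ has a fractional canonical ideal $K$. From $B=R:I=K:IK$ we get
\begin{equation}\label{KB}
K:B=IK=\alpha BK.
\end{equation}
Thus $BK$ is a canonical module of $B$, and after scaling $K$ we may assume that $B\subseteq BK\subseteq T$. Since $B=R+\fkn$, we have $1\in BK\subseteq K+\fkn T$. So $K$ contains a unit of $T$. Dividing $K$ by this unit, we may assume that $R\subseteq K\subseteq T$.

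By \eqref{KB}, $R:B=K:BK=\alpha(K:(K:B))=I$. Therefore
\[
\fka:=R:T=(R:B):T=\alpha(B:T)=\alpha\fkd\subsetneq I.
\]
Put $q=\ell(R/I)$ and $p=\ell(B/\fkd)$, so that $\ell(R/\fka)=p+q$. We have $\ell(T/B)=rp$ by Fact \ref{basic}, and $\ell(B/R)=\ell(K/IK)=rq$ by \eqref{KB}. Also $\ell(T/K)=\ell(R/\fka)$, because $\fka=K:KT=K:T$. Hence
\[
\ell(K/R)=(r-1)(p+q)=(r-1)\ell(R/\fka).
\]
The module $K/R$ is killed by $\fka$ and generated by $r-1$ elements, so it is $R/\fka$-free. Then $K/\fka K=K/\fka$ is free as well. Thus $R$ is GGL with respect to $\fka$, and $\tr_R(\rmK_R)=\fka\subsetneq I$.
\end{proof}

Stability need not be assumed in advance.

\begin{cor}\label{both}
Let $I$ be an $\fkm$-primary trace ideal. Set $B=I:I$ and $\fkc=\tr_R(\rmK_R)$. The following conditions are equivalent, and they imply that $I$ is stable.
\begin{enumerate}[\rm(1)]
\item $R$ and $B$ are GGL rings, $\fkc\subseteq I$, and $I^2\not\subseteq\fkc$.
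\item $B$ is a GGL ring with residue field $k$, \ $\rmr(B)=\rmr(R)$, \ $\rmK_R/I\rmK_R$ is $R/I$-free, and $I\not\subseteq\tr_B(\rmK_B)$.
\end{enumerate}
\end{cor}

\begin{proof}
The ideal $I$ is stable under (1) by Corollary \ref{stable}, and under (2) by Proposition \ref{closed}. So Theorem \ref{down} applies, and either condition places us in Setup \ref{setup} with $B$ a GGL ring. By Theorem \ref{up}(i) we then have $\tr_B(\rmK_B)\cap R=J$. Hence $I\subseteq\tr_B(\rmK_B)$ if and only if $I^2\subseteq\fkc$.
\end{proof}

\section{The endomorphism algebra of the maximal ideal}\label{sec4}

Let $(R,\fkm,k)$ be a one-dimensional Cohen-Macaulay local ring with a canonical module, and set $B=\fkm:\fkm$. We assume that $k$ is infinite. This is used only when $\res(R)=2$ or $B$ is an AGL ring.

\begin{thm}\label{max}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ and $B$ are GGL rings, and $R$ is not an AGL ring.
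\item $B$ is a non-Gorenstein GGL ring with $\rmv(B)=\rme(B)=\rme(R)$, and either $B$ is not an AGL ring or $R$ is a $2$-AGL ring.
\item $R$ is a GGL ring but not an AGL ring, and either $R$ has minimal multiplicity, or $\res(R)=2$ and $B$ has minimal multiplicity.
\end{enumerate}
When they hold, $B$ has residue field $k$, $\res(B)=\res(R)-1$, and $\rmv(R/\tr_R(\rmK_R))=1$.
\end{thm}

\begin{proof}
Under (1) or (3) we are in Setup \ref{setup} with $I=\fkm$, and we use its notation. Put $e=\rme(R)$.

(1) $\Rightarrow$ (2), (3): The last assertions of the theorem follow from Lemma \ref{structure} and Theorem \ref{up}(i), (ii). Take $\beta$ and $T$ as in Theorem \ref{up}. Then $\fkn T=\fkm T=\beta T$. Since $T$ is a module-finite birational extension of $R$ and of $B$, both $e$ and $\rme(B)$ equal $\ell(T/\beta T)$. This length is $\ell(T/\fkn T)=\rmr(B)+1$, by Lemma \ref{fibre} applied to $B$. Hence $B$ has minimal multiplicity, and $\rmv(B)=\rme(B)=e$.

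If $\res(R)=2$, then $R$ is $2$-AGL by Fact \ref{basic}, so (2) and (3) hold. Let $\res(R)\ge3$. Then $\res(B)\ge2$, so $B$ is not AGL. The ring $R/\fkc$ has length at least three and a principal maximal ideal, so $\fkm^2\not\subseteq\fkc$. By Corollary \ref{stable}(2), $\fkm$ is stable.

(3) $\Rightarrow$ (1): If $\fkm$ is stable, use Corollary \ref{stable}(1). Suppose that $\res(R)=2$ and that $B$ has minimal multiplicity. Then $J=\fkm$ and $\fkn=\fkm S$. If $(\alpha)$ is a minimal reduction of $\fkm$, then $\alpha B$ is a minimal reduction of $\fkn$. Hence $\fkm^2S=\alpha\fkm S$, and $\fkm S/\alpha S$ is a vector space over $R/J=k$. By Theorem \ref{up}, $B$ is a GGL ring.

(2) $\Rightarrow$ (1): The ring $R$ is not regular, so $B=R:\fkm$ and $\ell(B/R)=r:=\rmr(R)$. Let $\fkn$ be the maximal ideal of $B$. We have $\rmr(B)=e-1$, and
\[
e=[B/\fkn:k]\cdot\rme^0_{\fkm B}(B)\ge[B/\fkn:k]\cdot\rme(B)
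\]
shows that $B/\fkn=k$.

Suppose first that $B$ is not AGL. Let $T$ and $\fkd$ be as in Proposition \ref{closed}, so that $\ell(B/\fkd)\ge2$ and $\fkm T$ is principal. If $\fkm\subseteq\fkd$, then Lemma \ref{fibre} gives
\[
e=\ell(T/\fkm T)\ge\ell(T/\fkd)=(\rmr(B)+1)\,\ell(B/\fkd)\ge2e,
\]
which is absurd. By Proposition \ref{closed}, $\fkm$ is therefore stable, and $r=e-1=\rmr(B)$. Now Theorem \ref{down} shows that $R$ is GGL with $\tr_R(\rmK_R)\subsetneq\fkm$.

Suppose next that $B$ is AGL and $R$ is $2$-AGL. Take a normalized $K$ such that $\fkc=R:R[K]$ has colength two, and a minimal reduction $(\alpha)$ of $\fkm$. As $K:B=\fkm K$, the module $L=\alpha^{-1}\fkm K$ is a normalized fractional canonical ideal of $B$. By Fact \ref{basic}, $\ell(L/B)=\rmr(B)-1=e-2$. Hence
\[
\ell(K/\alpha B)=\ell(K/\fkm K)+\ell(L/B)=r+e-2,
\]
while $\ell(R/\alpha B)=\ell(B/\alpha B)-\ell(B/R)=e-r$. It follows that $\ell(K/R)=2(r-1)=(r-1)\ell(R/\fkc)$. Thus $K/R$ is $R/\fkc$-free, and $R$ is a GGL ring with $\res(R)=2$.
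\end{proof}

Leaving aside the boundary case, we obtain the following form of Theorem \ref{GKthm}.

\begin{cor}\label{clean}
The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ and $B$ are GGL rings and $\res(R)\ge3$.
\item $R$ is a GGL ring of minimal multiplicity and $\res(R)\ge3$.
\item $B$ is a GGL ring but not an AGL ring, and $\rmv(B)=\rme(B)=\rme(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each condition implies the equivalent conditions of Theorem \ref{max}. Under those, $\res(R)\ge3$ if and only if $B$ is not AGL.
\end{proof}

\begin{rem}
When $R$ is an AGL ring there is no comparable restriction on $B$. By \cite{DS}, $R$ is AGL if and only if $\fkm$ is a canonical module of $B$. So if $B$ is any complete one-dimensional local domain with coefficient field $k$, and $\omega\subsetneq B$ is a canonical ideal, then $k+\omega$ is an AGL ring whose maximal ideal has endomorphism algebra $B$.
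\end{rem}

In the examples we use two results of Goto and Kumashiro. A ring of type two with a normalized $K$ is GGL if and only if $K^2=K^3$ \cite[Corollary 4.14]{GK}. If $A$ is GGL with respect to $\fka$, then $A[y]/(y^q)$ is GGL with respect to the extension of $\fka$ \cite[Proposition 3.10]{GK}.

\begin{ex}\label{ex1}
\begin{enumerate}[\rm(1)]
\item Let $R=k[[t^5,t^6,t^8]]$. Then $K=R+Rt^2$, and $R$ is GGL with $\fkc=(t^6,t^8,t^{10})$ and $\res(R)=2$. It does not have minimal multiplicity, but $B=k+t^5k[[t]]$ is AGL. So the bound $3$ in Corollary \ref{clean} is optimal.
\item Let $R=k[[t^5,t^6,t^7]]$. It has the same multiplicity and the same $B$ as the ring in (1). Here $K=R+Rt$ and $t^3\in K^3\setminus K^2$, so $R$ is not GGL. Thus the $2$-AGL condition in Theorem \ref{max}(2) cannot be dropped.
\item Let $R=k[[t^4,t^9,t^{15}]]$. Then $K=R+Rt^3$, and $R$ is GGL with $\fkc=(t^9,t^{12},t^{15})$ and $\res(R)=3$. The ring $B=k[[t^4,t^9,t^{11},t^{14}]]$ satisfies $\rmv(B)=\rme(B)=\rme(R)$, but it is not GGL, by Corollary \ref{clean}.
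\item Let $(A,\fkm_A)$ be the AGL ring $k[[t^4,t^5,t^7]]$, and let $R=A[y]/(y^2)$. Then $R$ is GGL with $\res(R)=2$, and $S=(\fkm_A:\fkm_A)[y]/(y^2)$. Since $\fkm_A^2\ne t^4\fkm_A$, reduction modulo $y$ shows that $\fkm^2S\ne t^4\fkm S$. Hence $B$, whose maximal ideal is $\fkm S$, does not have minimal multiplicity and is not GGL.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex2}
\begin{enumerate}[\rm(1)]
\item Let $R$ be as in Example \ref{ex1}(1), and let $q\ge1$. Put $R'=R[y]/(y^q)$ and $I=\fkm R'$. Then $R'$ is GGL with $\res(R')=2q=2\ell(R'/I)$. The ring $I:I=B[y]/(y^q)$ is GGL, but $I$ is not stable. So the bound in Theorem \ref{intro2}(3) is sharp.
\item Let $R=k[[t^3,t^4,t^5]][y]/(y^3)$. It is GGL with $\res(R)=3$, and $S=k[[t]][y]/(y^3)$ and $\fkm S=(t^3,y)S$. We have $t^{-3}y^2S\subseteq\fkm^2S:\fkm$, so Proposition \ref{trace} gives $\res(B)\ge5$. Thus the correction term there is needed, and $\res(B)$ can exceed $\res(R)$.
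\end{enumerate}
\end{ex}

\section{GGL rings of higher dimension}\label{sec5}

In this section $(R,\fkm,k)$ is a non-Gorenstein Cohen-Macaulay local ring of dimension $d>0$ and type $r$, with a canonical module and with $k$ infinite.

\subsection{Ulrich ideals as defining ideals}
We begin in dimension one; compare \cite[Theorem 4.24]{GK}.

\begin{lem}\label{dimone}
Let $d=1$ and let $\fka$ be an Ulrich ideal. Then $R$ is GGL with respect to $\fka$ if and only if $W=\fka:\fka$ is Gorenstein.
\end{lem}

\begin{proof}
Write $\fka=fW$. If $R$ is GGL with respect to $\fka$, then $W=S$ by Fact \ref{basic}, and its canonical ideal $\fka$ is principal.

Conversely, let $W$ be Gorenstein, and put $A=R/\fka$. By Fact \ref{ulrich}, $R:\fka=W$ and $W/R\cong\fka/(f)\cong A^{\oplus t}$ for some $t$. Hence the Gorenstein ring $W/fW$ is $A$-free, so $A$ is Gorenstein. As $\rmQ(R)=\rmQ(W)$ is Gorenstein, $R$ has a fractional canonical ideal $K$. The $W$-module $K:W$ is principal, so we may assume that $K:W=\fka$. Then
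\[
\fka K=K:(R:\fka)=K:W=\fka,
\]
whence $KW=W$. Since $k$ is infinite and $W$ is semi-local, $K$ contains a unit of $W$. After dividing by it we have $R\subseteq K\subseteq W$. Now
\[
K/\fka K=(K:R)/(K:W)\cong\Ext^1_R(W/R,K)\cong A^{\oplus t},
\]
so $t=r\ge2$. The injection $A\to K/\fka$ splits, because $A$ is self-injective. Hence $K/R\cong A^{\oplus(r-1)}$, and $R$ is GGL with respect to $\fka$.
\end{proof}

\begin{thm}\label{gr}
Let $\fka$ be an Ulrich ideal of $R$. Then $R$ is GGL with respect to $\fka$ if and only if $G=\gr_\fka(R)$ is generically Gorenstein.
\end{thm}

\begin{proof}
Let $\fkq=(f_1,\dots,f_d)$ satisfy $\fka^2=\fkq\fka$. The ring $G$ is Cohen-Macaulay and is finite over $P=(R/\fka)[X_1,\dots,X_d]$, where $X_i$ acts as $f_i^*$. The primes of $G$ lying over $\fkm P$ are exactly its minimal primes. Let $Z\subseteq\Spec P$ be the image of the non-Gorenstein locus of $G$. This is a closed set, and $G$ is generically Gorenstein if and only if $Z\ne\Spec P$.

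Put $R'=R/(f_2,\dots,f_d)$, \ $\fka'=\fka R'$, and $W=\fka':\fka'$. Since $(\fka')^j=f_1^jW$ for $j\ge1$, Fact \ref{ulrich} gives
\[
\bigl(G/(X_2,\dots,X_d)G\bigr)[X_1^{-1}]\cong(W/f_1W)[X_1,X_1^{-1}].
\]
The minimal primes of this ring correspond to the primes of $G$ over $\fkp=\fkm P+(X_2,\dots,X_d)$, and $X_2,\dots,X_d$ is a $G$-regular sequence. So $\fkp\notin Z$ if and only if $W$ is Gorenstein. By Lemma \ref{dimone},
\begin{equation}\label{point}
\fkp\notin Z\iff R'\text{ is GGL with respect to }\fka'.
\end{equation}

Suppose that $Z\ne\Spec P$. Choose a nonzero polynomial over $k$ vanishing on $Z$, and a nonzero point of $k^d$ at which it does not vanish. After a linear change of the generators of $\fkq$, this point is $(1,0,\dots,0)$, and then $\fkp\notin Z$. By \eqref{point} and Fact \ref{reduce}(2), $R$ is GGL with respect to $\fka$.

Conversely, take a sequence $0\to R\to\rmK_R\to C\to0$ as in Definition \ref{def}. The ideal $\fkq$ is a reduction of $\fka$, and $\dim C=d-1$. So for general generators $f_1,\dots,f_d$ of $\fkq$, the elements $f_2,\dots,f_d$ generate a reduction of $\fka$ modulo the annihilator of $C$. They form a $C$-regular sequence, and
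\[
\ell(C/(f_2,\dots,f_d)C)=\rme^0_\fka(C)=\ell(C/\fka C).
\]
We thus obtain an exact sequence $0\to R'\to\rmK_{R'}\to C/\fka C\to0$, and $R'$ is GGL with respect to $\fka'$. By \eqref{point}, $Z\ne\Spec P$.
\end{proof}

\subsection{Rings of minimal multiplicity}
For these rings every defining ideal turns out to be Ulrich. Step 1 of the proof uses the presentation of $\rmK_R$ and the count of Betti numbers from \cite[Theorem 6.2 and Corollary 6.4]{GK}, which go back to \cite[Section 7]{GTT}.

\begin{thm}\label{high}
Suppose that $R$ has minimal multiplicity. For an $\fkm$-primary ideal $\fka$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is a GGL ring with respect to $\fka$.
\item $\fka$ is an Ulrich ideal and $\gr_\fka(R)$ is generically Gorenstein.
\end{enumerate}
When they hold, $R/\fka$ is a complete intersection of embedding dimension at most $d$. Moreover, for each minimal reduction $Q$ of $\fkm$ there are $x_1,\dots,x_r\in\fkm$ and $g_1,\dots,g_d\in Q$ such that
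\[
\fkm=Q+(x_1,\dots,x_r),\qquad \fka=(g_1,\dots,g_d,x_1,\dots,x_r),\qquad \fka^2=(g_1,\dots,g_d)\fka.
\]
\end{thm}

\begin{proof}
By Theorem \ref{gr}, it suffices to assume (1) and to prove that $\fka$ is Ulrich, together with the last assertions. We have $\rme(R)=r+1$ and $\rmv(R)=d+r$. Write $\widehat R=U/\fkp$, where $(U,\fku)$ is a regular local ring of dimension $d+r$ and $\fkp\subseteq\fku^2$. Let $\fkb\subseteq U$ be the preimage of $\fka\widehat R$.

\smallskip
{\it Step 1: $\fkb$ is a parameter ideal of $U$, and $\fkp\subseteq\fkb^2$.}
Modulo a minimal reduction of $\fkm$, the ring $\widehat R$ is the quotient of an $r$-dimensional regular local ring by the square of its maximal ideal. So its Betti numbers over $U$ are $i\binom{r+1}{i+1}$ for $1\le i\le r$ (see \cite[Theorem 1]{S}). The last two are $r^2-1$ and $r$. Dualizing the resolution, we get $\rmK_{\widehat R}=U^{\oplus r}/Z$, where $Z$ is generated by elements $z_1,\dots,z_{r^2-1}$. Since $\rmK_R/\fka\rmK_R$ is $R/\fka$-free, $Z\subseteq\fkb U^{\oplus r}$.

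Take $\varphi$ and $C$ as in Definition \ref{def}. By Fact \ref{reduce}(1), we may assume that the first basis vector $\mathbf e_1$ maps to $\varphi(1)$. Then $\widehat C=U^{\oplus(r-1)}/Z'$, where $Z'$ is generated by the images $z_l'$ of the $z_l$ modulo $U\mathbf e_1$. By the same fact there is an ideal $F\subseteq\fkb$, generated by $d-1$ elements, with $\fkb\widehat C=F\widehat C$. In other words,
\[
Z'+FU^{\oplus(r-1)}=\fkb U^{\oplus(r-1)}.
\]
Thus the $z'_l$ generate $(\fkb/F)^{\oplus(r-1)}$, and so $\mu(\fkb/F)\le r+1$. It follows that the $\fku$-primary ideal $\fkb$ is generated by the $d-1$ generators of $F$ and $r+1$ further elements. As $\dim U=d+r$, these elements form a regular sequence.

Consequently $\bigl(\fkb/(\fkb^2+F)\bigr)^{\oplus(r-1)}$ is $U/\fkb$-free of rank $r^2-1$, and its generators $z_l'$ form a basis. Let $a\in\fkp$. Then $a\mathbf e_1=\sum c_lz_l$ for some $c_l\in U$, and hence $\sum c_lz_l'=0$. So every $c_l$ lies in $\fkb$, and $a\in\fkb^2$.

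In particular, $R/\fka=U/\fkb$ is a complete intersection, and $\fka/\fka^2\cong\fkb/\fkb^2$ is $R/\fka$-free of rank $d+r$.

\smallskip
{\it Step 2: the generators.}
Let $Q$ be a minimal reduction of $\fkm$. The module $\rmK_R/(\fka+Q)\rmK_R$ is free of rank $r$ over $R/(\fka+Q)$, and its length is at most $\ell(\rmK_R/Q\rmK_R)=r+1<2r$. Hence $\fka+Q=\fkm$, and $\rmv(R/\fka)\le d$.

Choose $x_1,\dots,x_r\in\fka$ whose images form a basis of the vector space $\fkm/Q$. They are linearly independent in $\fka/\fkm\fka$, because $\fkm\fka\subseteq Q$. Also $\fka=(x_1,\dots,x_r)+(\fka\cap Q)$. Since $\mu(\fka)=d+r$, there are $g_1,\dots,g_d\in\fka\cap Q$ with $\fka=(g_1,\dots,g_d,x_1,\dots,x_r)$. Put $\fkq=(g_1,\dots,g_d)$.

\smallskip
{\it Step 3: $\fka^2=\fkq\fka$.}
Lift $d$ generators of $Q$ to $U$, and let $Y$ be the ideal that the lifts generate. Lift each $x_i$ to $X_i\in U$ and each $g_j$ to an element of $Y$, and let $H\subseteq Y$ be the ideal generated by the latter lifts. Then $U/Y$ is regular, with regular system of parameters $X_1,\dots,X_r$. Since $\fkp\subseteq\fkb^2$, Nakayama's lemma gives $\fkb=H+(X_1,\dots,X_r)$.

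Fix $i\le j$. As $x_ix_j\in Q$, there is $p\in\fkp$ with $p\equiv X_iX_j$ modulo $Y$. By Step 1 we can write
\[
p=\sum_{a\le b}u_{ab}X_aX_b+w\qquad(u_{ab}\in U,\ w\in H\fkb).
\]
Comparing forms of degree two in $U/Y$, we see that $u_{ij}-1$ and all the other $u_{ab}$ lie in $\fku$. Therefore $X_iX_j\in\fkp+H\fkb+\fku\fkb^2$. This shows that $\fka^2=\fkq\fka+\fkm\fka^2$ in $\widehat R$, and hence $\fka^2=\fkq\fka$ in $R$. In particular $\fkq$ is a parameter ideal. It differs from $\fka$ because $\mu(\fka)=d+r$, so $\fka$ is an Ulrich ideal.
\end{proof}

For $d=1$ and $Q=(\alpha)$, the maximal ideal of $R/\fka$ is generated by $\alpha$. So $\fka=(\alpha^{\res(R)},x_1,\dots,x_r)$, as in Theorem \ref{GKthm}. In general nothing more can be said about $R/\fka$, as the next example shows.

\begin{ex}\label{ex3}
Let $P=k[[y_1,\dots,y_d]]$, let $g_1,\dots,g_d$ be any system of parameters of $P$, and let $r\ge2$. Choose $h_1,\dots,h_r\in\{g_1,\dots,g_d\}$, with repetitions allowed, and set
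\[
R=P[x_1,\dots,x_r]\big/\bigl(x_ix_j\ (i\ne j),\ \ x_i^2-h_ix_i\bigr).
\]
This local ring is $P$-free with basis $1,x_1,\dots,x_r$. It satisfies $\fkm^2=(y_1,\dots,y_d)\fkm$ and has type $r$. Put $\fkq=(g_1,\dots,g_d)P$ and $\fka=\fkq R+(x_1,\dots,x_r)$. Then $\fka^n=\fkq^n\oplus\bigoplus_i\fkq^{n-1}x_i$ for $n\ge1$. Hence $\fka$ is an Ulrich ideal, and $\gr_\fka(R)$ is free over the Gorenstein ring $\gr_\fkq(P)$ with basis $1,x_1^*,\dots,x_r^*$. After the $g_j^*$ are inverted, the elements $x_i^*/h_i^*$ are orthogonal idempotents, and the ring becomes a product of $r+1$ copies of a localization of $\gr_\fkq(P)$. By Theorem \ref{high}, $R$ is GGL with respect to $\fka$. Thus every Artinian complete intersection $P/\fkq$ occurs as $R/\fka$, for every type $r\ge2$.
\end{ex}

Finally, we show that the blow-up of $\fkm$ cannot take the place of $B$ in Theorem \ref{GKthm}.

\begin{ex}\label{ex4}
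In Example \ref{ex3} take $P=k[[s,t]]$, \ $(g_1,g_2)=(s^2,t^3)$, and $(h_1,h_2,h_3)=(s^2,t^3,t^3)$. Then $R$ is a two-dimensional GGL ring of minimal multiplicity. It is not AGL, by Theorem \ref{high}, because $\gr_\fkm(R)=k[s,t,x_1,x_2,x_3]/(x_1,x_2,x_3)^2$ is not generically Gorenstein.

Let $V$ be the discrete valuation ring $P[s/t]_{(t)}$. The local ring of the blow-up of $\fkm$ at the generic point of the exceptional divisor is
\[
R_1=V[w_1,w_2,w_3]\big/\bigl(w_iw_j\ (i\ne j),\ \ w_1^2-utw_1,\ \ w_2^2-t^2w_2,\ \ w_3^2-t^2w_3\bigr),
\]
where $w_i=x_i/t$ and $u=(s/t)^2$ is a unit of $V$. Its maximal ideal $\fkm_1$ satisfies $\fkm_1^2=t\fkm_1$, and
\[
\fkm_1:\fkm_1\cong V\times V[z_2,z_3]/(z_2z_3,\ z_2^2-tz_2,\ z_3^2-tz_3).
\]
This ring is not Gorenstein, so $R_1$ is not AGL, by Lemma \ref{dimone}. It is not local either, so Lemma \ref{structure}(2) shows that $R_1$ is not a GGL ring.
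\end{ex}

\end{document}
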